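\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\para}{\refstepcounter{theorem}\medskip\noindent(\thetheorem)\ }

\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\LA}{\mathcal A}
\newcommand{\LM}{\mathcal M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Finite groups of automorphisms of the Weyl field\\ and of the quantum Weyl field}
\author{Claude}
\date{Autonomous unpublished manuscript}

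\begin{document}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero. The \emph{Weyl field} $D$ is the skew field of fractions of the Weyl algebra $k\langle x,y\rangle/(yx-xy-1)$. For $q\in k^*$ not a root of unity, the \emph{quantum Weyl field} $D_q$ is that of $k\langle x,y\rangle/(yx-qxy)$. Their groups of $k$-automorphisms are noncommutative analogues of the plane Cremona group. In this paper we determine, up to isomorphism, all their finite subgroups.

For the Weyl \emph{algebra} the answer is due to Alev [A]: every finite group of automorphisms is conjugate to a subgroup of $\SL_2(k)$. This rests on an amalgamated product structure of the automorphism group. Finite groups acting on the skew fields have been studied, mainly for their invariants, by Alev and Dumas [A-D] and by Fryer [F]. These works deal with automorphisms of a given form, for instance those which come from the algebra, or which are monomial. As far as we know, the question of which finite groups can act at all has remained open. The difficulty is that such a group does not come with an invariant subalgebra of any known kind.

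The answer is short. \emph{A finite group acts faithfully on $D$ if and only if it embeds in $\SL_2(k)$ or in $\PGL_2(k)$. It acts faithfully on $D_q$ if and only if it embeds, for some $m$ and $n$, in $(\ZZ/n)^2\rtimes\ZZ/4$, in $(\ZZ/n)^2\rtimes\ZZ/6$, or in an explicit group $J_{m,n}$ of order $8mn$}; these groups are defined in (\ref{lists}). We do not address the finer problem of classification up to conjugacy.

The proof has two steps. After a suitable reduction modulo a prime, the skew field becomes finite over its centre, which is the function field of a plane. We show that a finite group survives this reduction and acts faithfully on the centre, where it preserves the form $dX\wedge dY$ or $dX\wedge dY/XY$. The passage to the centre is the one used for the Weyl algebra by Tsuchimoto [T] and by Belov-Kanel and Kontsevich [BK-K]; Tsen's theorem allows us to apply it to arbitrary automorphisms of the skew fields. We then have a finite subgroup of the ordinary Cremona group, which we make biregular and study on an equivariant minimal model. This method goes back to Manin and Iskovskikh [I]; see [B-B] for involutions and [D-I] for arbitrary finite groups. The invariant $2$-form leaves so few possibilities that we shall not need the lists of [D-I]. We begin with this second step.

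\section{Finite groups preserving a $2$-form}

In this section the base field $\kappa$ is algebraically closed, of characteristic $\neq 2$. We denote by $\omega$ one of the forms
$$\omega_a=dX\wedge dY,\qquad \omega_m=\frac{dX\wedge dY}{XY},$$
and by $G$ a finite group of $\kappa$-automorphisms of $\kappa(X,Y)$ which preserves $\omega$ and whose order is invertible in $\kappa$. The last condition will be used in three ways: $G$ contains no nontrivial translation of an affine line; the stabilizer of a point of a smooth model acts faithfully on the tangent space; and fixed loci are smooth.

A \emph{model} is a smooth projective surface $S$ with function field $\kappa(X,Y)$. We call it a \emph{Poisson model} if $\omega$ does not vanish along any curve of $S$. The polar divisor $P$ of $\omega$ then belongs to $|-K_S|$. It is connected, because $H^1(S,K_S)=0$. Contracting an exceptional curve, or blowing up a point of $P$, gives another Poisson model. The first two lemmas are standard facts on Poisson surfaces.

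\begin{lemma}\label{res}
Let $E$ be an irreducible curve on a model, along which $\omega$ has a pole. Then $E$ is rational. If $\omega=\omega_m$, the pole is simple and the residue is $dz/z$ for some generator $z$ of $\kappa(E)$. If $\omega=\omega_a$ and the pole is simple, the residue has no simple pole on the normalization of $E$.
\end{lemma}

\begin{proof}
The statement depends only on the valuation defined by $E$. We may therefore assume that the model is obtained from $\PP^2$ by a sequence of blow-ups. The divisor of $\omega$ is then supported on a simple normal crossing divisor $\Delta$ with rational components. For any curve $C$ put $b(C)=1+\operatorname{ord}_C\omega$. At each step the centre of the blow-up is the intersection of two smooth transversal germs $C_1,C_2$ whose union contains the germ of $\Delta$, and the exceptional curve $C$ satisfies
$$b(C)=b(C_1)+b(C_2).$$

For $\omega_m$ we start with $b=0$ on the coordinate triangle and $b=1$ on all other curves. So $b\ge0$ always, and the new curves with $b=0$ arise by blowing up nodes of the polar divisor. They are toric divisors, and the residue along them is $dz/z$.

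For $\omega_a$ we start with no curve having $b=0$. The formula shows inductively that two curves with $b=0$ never meet. If $b(E)=0$, the residue along $E$ has order $b(E')-1$ at a point where $E$ meets another component $E'$ of $\Delta$, and order $0$ elsewhere. This order is never $-1$.
\end{proof}

\begin{lemma}\label{polar}
Let $S$ be a Poisson model.

{\rm a)} If $\omega=\omega_a$, each component $E$ of multiplicity one of $P$ contains exactly one singular point of $P$. The residue along $E$ is $dz$ for some generator $z$ of $\kappa(E)$, and $E\cdot(P-E)\le2$.

{\rm b)} If $\omega=\omega_m$, then $P$ is a reduced cycle of rational curves, possibly an irreducible nodal curve.
\end{lemma}

\begin{proof}
Let $E$ be a component of multiplicity one, and let $\eta$ be the residue of $\omega$, viewed on the normalization $\PP^1$ of $E$. By adjunction $\eta$ has no zero, and its polar divisor is the sum of the conductor and of the pull-back of $P-E$. This divisor has degree $2$. It is supported exactly above the singular points of $P$, and a point has multiplicity one in it if and only if it lies above an ordinary node of $P$.

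By Lemma \ref{res}, in case a) the form $\eta$ has one double pole, which gives our assertions. In case b), $P$ is reduced and nodal, and each component has exactly two branches passing through nodes. As $P$ is connected, it is a cycle.
\end{proof}

By a \emph{conic bundle} on $S$ we mean a morphism $S\to\PP^1$ whose general fibre is a smooth rational curve.

\begin{lemma}\label{mmp}
There is a Poisson model $S$ on which $G$ acts biregularly, and such that either $G$ preserves a conic bundle on $S$, or $S$ is a Del Pezzo surface with $\rk\Pic(S)^G=1$.
\end{lemma}

\begin{proof}
Take the closure of the image of $\PP^2$ in $\prod_{g\in G}\PP^2$ under the maps $g$, normalize it, and take the minimal resolution. We get a model $S$ on which $G$ acts, with a birational morphism to $\PP^2$. Write $\operatorname{div}\omega=Z-P$, with $Z$ and $P$ effective without common component. Since $Z$ is contracted in $\PP^2$, the intersection form on its components is negative definite.

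If $Z\neq0$, some component $E$ of $Z$ has $Z\cdot E<0$. Then $K_S\cdot E<0$ and $E^2<0$, so $E$ is an exceptional curve. Its distinct translates under $G$ are disjoint by negative definiteness, and we contract them. The intersection form on the remaining components of $Z$ is still negative definite. Repeating this, we reach a Poisson model with an action of $G$.

Finally, every rational surface with an action of a finite group $G$ has an equivariant birational morphism onto a surface of one of the two kinds in the statement ([I], Theorem 1G). That surface is again a Poisson model.
\end{proof}

\para\label{lists}
Let us introduce the groups which will occur. We denote by $\LA$ the class of finite groups which embed in $\SL_2(\mathbf C)$ or in $\PGL_2(\mathbf C)$. It consists of the cyclic, dihedral and binary dihedral groups, of $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$, and of the three binary polyhedral groups. A finite subgroup of $\SL_2(\kappa)$ or $\PGL_2(\kappa)$ whose order is invertible in $\kappa$ belongs to $\LA$.

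For $r=4$ or $6$, let $M_{n,r}=(\ZZ/n)^2\rtimes\ZZ/r$, where a generator of $\ZZ/r$ acts by an element of order $r$ of $\SL_2(\ZZ)$. For $m,n\ge1$, let $J_{m,n}$ be the group of order $8mn$ generated by $\mu_{2m}\times\mu_{2n}$ and an element $\sigma$, with the relations
$$\sigma^2=(1,-1),\qquad \sigma\,(\alpha,\beta)\,\sigma^{-1}=(\alpha^{-1},\alpha^m\beta^{-1}).$$
Here $\mu_d$ is the cyclic group of $d$-th roots of unity. We denote by $\LM$ the class of groups which embed in some $M_{n,4}$, $M_{n,6}$ or $J_{m,n}$. We shall use two remarks.

\smallskip
(i) \emph{Every finite subgroup of $(\kappa^*)^2\rtimes\SL_2(\ZZ)$ belongs to $\LM$.} Indeed, its image in $\SL_2(\ZZ)$ is generated by one matrix $M$, which lies in a cyclic subgroup of order $4$ or $6$. If $M\ne1$, then $M-1$ is surjective on $(\kappa^*)^2$. So the group is conjugate to $T\rtimes\langle M\rangle$, for some finite subgroup $T$ of $(\kappa^*)^2$.

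(ii) \emph{Every group of order $\le12$ belongs to $\LM$.} The abelian groups with two generators, the dihedral groups, $(\ZZ/2)^3$ and $\mathfrak A_4$ all embed in some $M_{n,6}$. There remain the binary dihedral groups of orders $8$ and $12$. They are generated by $\sigma$ and $1\times\mu_{2n}$ in $J_{1,n}$, for $n=2$ and $3$.

\begin{theorem}\label{comm}
If $\omega=\omega_a$, then $G$ belongs to $\LA$. If $\omega=\omega_m$, then $G$ belongs to $\LM$.
\end{theorem}

\begin{proof}
\emph{Conic bundles.} Suppose first that $G$ acts on a Poisson model and preserves a conic bundle; no minimality is assumed. Let $F=\kappa(t)$ be the function field of the base, and $G_F$ the subgroup of $G$ which acts trivially on $F$. The generic fibre $C$ is isomorphic to $\PP^1_F$. Write $\omega=dt\wedge\theta$, where $\theta$ is a $1$-form on $C$. It is invariant under $G_F$, has no zero, and its polar divisor $P_{|C}$ has degree $2$. There are three possibilities.

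\smallskip
$\alpha$) \emph{$P_{|C}$ is a double point.} Then $\omega=\omega_a$. The group $G_F$ acts by translations on the complement of that point, so it is trivial, and $G$ embeds in $\PGL_2(\kappa)$.

\smallskip
$\beta$) \emph{$P_{|C}$ is a closed point of degree $2$.} It corresponds to a component of $P$, whose normalization $B$ is a double cover of the base. The residues of $\theta$ at its two geometric poles are opposite, so each $g\in G_F$ fixes both poles. Its multipliers there are roots of unity $\lambda$ and $\lambda^{-1}$. They are conjugate over $F$, so $\lambda=\pm1$ and $|G_F|\le2$.

The group $G/G_F$ acts faithfully on $B$. It preserves the residue $\eta$ of $\omega$ and commutes with the covering involution $\iota$, which satisfies $\iota^*\eta=-\eta$. If $\eta=dz$, this group is trivial. If $\eta=dz/z$, it consists of homotheties which commute with $\iota:z\mapsto c/z$, so its order is at most $2$. Thus $|G|\le4$, and $G$ belongs to both $\LA$ and $\LM$.

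\smallskip
$\gamma$) \emph{$P_{|C}$ consists of two rational points.} Choose a coordinate $v$ on $C$ for which these are $0$ and $\infty$. Then $\omega=\eta\wedge dv/v$, where $\eta$ is a form on the base. Up to sign, $\eta$ is the residue of $\omega$ along a section. So $\eta=du$ if $\omega=\omega_a$, and $\eta=du/u$ if $\omega=\omega_m$, for a suitable generator $u$ of $F$. Each $g\in G$ satisfies $g^*v=f(u)\,v^{\pm1}$ for some $f\in F^*$, and $g^*\eta=\pm\eta$ with the same sign. Let $T$ be the subgroup, of index $\le2$, where the sign is $+$.

If $\omega=\omega_a$, then $T$ acts trivially on the base. It is therefore a cyclic group of homotheties $v\mapsto\beta v$, with $\beta\in\kappa^*$. An element of $G\setminus T$ acts on $T$ by inversion and commutes with its own square, which is thus $v\mapsto\pm v$. Hence $G$ is cyclic, dihedral or binary dihedral.

Let $\omega=\omega_m$. The image of $T$ in $\Aut(F)$ is generated by a homothety $u\mapsto\zeta u$, of order $d$ say, and the kernel consists of constant homotheties in $v$. Take an element $(u,v)\mapsto(\zeta u,f(u)v)$ of $T$. Its $d$-th power shows that $\prod_{i=0}^{d-1}f(\zeta^iu)$ is a constant, which we write $c^d$. By Hilbert's Theorem 90 we have $f(u)=c\,h(u)/h(\zeta u)$ for some $h\in F^*$. After replacing $v$ by $h(u)v$, the group $T$ becomes a subgroup of the diagonal torus $(\kappa^*)^2$. We are done if $G=T$.

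Otherwise let $\sigma\in G\setminus T$. Rescaling $u$, we may write $\sigma(u,v)=(u^{-1},f(u)/v)$, with a new function $f$. As $\sigma^2\in T$, we have $f(u^{-1})=\delta f(u)$ with $\delta=\pm1$. As $\sigma$ normalizes $T$, we have $f(\alpha u)=\varepsilon(\alpha)f(u)$ for some character $\varepsilon$ of $\mu_d$. These two identities imply $\varepsilon^2=1$, and
$$\sigma^2=(1,\delta),\qquad \sigma\,(\alpha,\beta)\,\sigma^{-1}=(\alpha^{-1},\varepsilon(\alpha)\beta^{-1})\quad\hbox{for }(\alpha,\beta)\in T.$$
If $\varepsilon=1$ and $\delta=1$, then $G$ is isomorphic to $T\rtimes\{\pm1\}$ and (\ref{lists}, i) applies. If $\varepsilon\ne1$, we can multiply $\sigma$ by an element of $T$ so that its square becomes $(1,-1)$, without changing its action on $T$. In the remaining cases we may thus assume $\delta=-1$. We have $\varepsilon(\alpha)=\alpha^m$, with $m=d$ if $\varepsilon=1$ and $m=d/2$ otherwise. Then $G$ embeds in $J_{m,n}$ as soon as $T\subset\mu_{2m}\times\mu_{2n}$.

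\medskip
By Lemma \ref{mmp} we may now assume that $S$ is a Del Pezzo surface with $\Pic(S)^G=\ZZ H$, where $H$ is ample. Every nonzero invariant effective divisor is linearly equivalent to a positive multiple of $H$. If $-K_S\ne H$, then $S$ contains no exceptional curve, so it is $\PP^2$ or $\PP^1\times\PP^1$.

\medskip
\emph{Del Pezzo surfaces, $\omega=\omega_a$.} Suppose that $P$ is reduced. By Lemma \ref{polar} and connectedness, it has exactly one singular point and at most three components. An element of $G$ which preserves each component acts on it by a translation, hence trivially. Its fixed locus then contains the singular curve $P$, so it is the identity. Thus $G$ embeds in $\mathfrak S_3$.

If $P$ is not reduced, the divisors $P_{\rm red}$ and $P-P_{\rm red}$ are both invariant, so $-K_S\ne H$. We are in one of the following situations.
\begin{itemize}
\item $S=\PP^2$ and $P$ is a triple line, or $S=\PP^1\times\PP^1$ and $P$ is twice the sum of two meeting fibres. Then $G$ acts on $S\setminus P=\mathbf A^2$ by affine transformations of determinant $1$. It contains no translation, so it embeds in $\SL_2(\kappa)$.
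\item $S=\PP^2$ and $P=2L+L'$ for two distinct lines. Blowing up $L\cap L'$ gives a Poisson model with an invariant conic bundle, a case already treated.
\item $S=\PP^1\times\PP^1$ and $P$ is twice a smooth curve of type $(1,1)$, which we may take to be the diagonal. Then $\omega$ is proportional to $du\wedge dv/(u-v)^2$. The only nontrivial automorphism fixing the diagonal pointwise is the exchange of the factors, and it changes the sign of $\omega$. So $G$ acts faithfully on the diagonal, and embeds in $\PGL_2(\kappa)$.
\end{itemize}

\emph{Del Pezzo surfaces, $\omega=\omega_m$.} Now $P$ is a cycle, with $r$ components say. On each component, the form $dz/z$ has residue $1$ at one end and $-1$ at the other. The two branches at a node carry opposite signs. This orients the cycle, and $G$ acts on it by rotations. Let $G_0$ be the kernel of this action; the group $G/G_0$ permutes the components freely. The group $G_0$ fixes each node and each branch. It acts faithfully and diagonally on the tangent space at a node, so it is abelian with at most two generators. We may therefore assume $G\ne G_0$. Then $r\ge2$ and the components are smooth.

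If $S$ is toric with boundary $P$, then $G$ acts on the torus $S\setminus P$ and preserves its invariant $2$-form, so (\ref{lists}, i) applies. This is the case when $S=\PP^2$: a line and a conic cannot be exchanged, so $P$ is a triangle. When $S=\PP^1\times\PP^1$, either $P$ consists of four fibres and is the toric boundary, or it consists of two curves of type $(1,1)$. In the second case, blowing up the two nodes gives a Poisson model with an invariant conic bundle.

In the remaining cases $-K_S=H$, so $G$ is transitive on the components $P_i$ of $P$, which we number cyclically by $i\in\ZZ/r$. Moreover $K_S^2\le6$, because the blow-up of $\PP^2$ at one or two points has an invariant exceptional curve. Put $e=P_i^2$. Then $e+2=-K_S\cdot P_i\ge1$ and $r(e+2)=K_S^2\le6$. If $r=6$, then $P$ is the hexagon of lines on the Del Pezzo surface of degree $6$, which is the toric boundary. Assume $r\le5$.

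Let $\chi_i$ be the character of $G_0$, written additively, on the tangent line to $P_i$ at the node leading to $P_{i+1}$. At the other node the character on the tangent line is $-\chi_i$. The normal bundle of $P_i$ has degree $e$, and its characters at these two nodes are $-\chi_{i+1}$ and $\chi_{i-1}$. Hence
$$\chi_{i-1}+e\chi_i+\chi_{i+1}=0 .$$
Put $M=\left(\begin{smallmatrix}0&1\\-1&-e\end{smallmatrix}\right)$. The characters $\chi_0,\chi_1$ generate the dual of $G_0$, and the column vector they form is killed by $M^r-1$. So $|G_0|$ divides $\det(M^r-1)$, which takes the following values:
$$\begin{array}{c|ccccccc}
(r,e)&(2,-1)&(3,-1)&(4,-1)&(5,-1)&(2,0)&(3,0)&(2,1)\\ \hline
\det(M^r-1)&3&4&3&1&4&2&3
\end{array}$$
In each case $|G|=r\,|G_0|\le12$, and we conclude by (\ref{lists}, ii).
\end{proof}

\section{Automorphisms of the Weyl fields}

We treat $D$ and $D_q$ together, and refer to them as the \emph{Weyl case} and the \emph{quantum case}. For a commutative ring $R$, with a given unit $q$ in the quantum case, let $A(R)$ be the $R$-algebra generated by $x,y$ with the relation $yx-xy=1$, respectively $yx=qxy$. The monomials $x^iy^j$ form a basis of it. If $L$ is a field, $A(L)$ is an Ore domain, and we denote its skew field of fractions by $\DD(L)$.

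\para\label{setup}
Let $\OO$ be a discrete valuation ring of characteristic zero, with fraction field $L$ and uniformizer $\pi$. We assume that its residue field $\kappa$ is algebraically closed, of characteristic $p>2$. In the Weyl case we put
$$N=p,\qquad h=p.$$
In the quantum case we assume that $q\in\OO^*$ is not a root of unity, and that its image in $\kappa^*$ has prime order $\ell$; we put
$$N=\ell,\qquad h=q^\ell-1.$$
In both cases $h$ is a nonzero element of $\pi\OO$, not necessarily a uniformizer.

The elements $X=x^N$ and $Y=y^N$ are central in $A(\OO/h)$. This algebra is free over $(\OO/h)[X,Y]$, with basis $x^iy^j$ for $0\le i,j<N$. In particular $A(\kappa)\otimes_{\kappa[X,Y]}\kappa(X,Y)$ is a domain of dimension $N^2$ over $\kappa(X,Y)$, so it is equal to $\DD(\kappa)$.

Since $A(\kappa)$ is a domain, the minimum of the valuations of the coefficients defines a valuation on $A(L)$. It extends to $\DD(L)$, with the same value group as $L$. Let $\Lambda$ be its valuation ring. It consists of the fractions $a^{-1}b$ with $a,b\in A(\OO)$ and $a\notin\pi A(\OO)$, and we have $\Lambda/\pi\Lambda=\DD(\kappa)$.

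\begin{lemma}\label{centre}
The centre of $\DD(\kappa)$ is $\kappa(X,Y)$. Every $\OO$-algebra automorphism of $\Lambda$ induces an automorphism of $\kappa(X,Y)$ which preserves $\omega_a$ in the Weyl case, and $\omega_m$ in the quantum case.
\end{lemma}

\begin{proof}
Let $Z$ be the localization of $(\OO/h)[X,Y]$ at the prime ideal $(\pi)$. The natural map $A(\OO/h)\otimes_{(\OO/h)[X,Y]}Z\to\Lambda/h\Lambda$ is an isomorphism modulo $\pi$. Its target is flat over the Artinian ring $\OO/h$, so it is an isomorphism. Thus $\Lambda/h\Lambda$ is free over $Z$, with basis $x^iy^j$ for $0\le i,j<N$.

In the Weyl case we have $[y,x^iy^j]=i\,x^{i-1}y^j$. In the quantum case, conjugation by $y$ multiplies $x^iy^j$ by $q^i$. There are similar formulas with $x$ in place of $y$. For $0<i<N$ the element $i$, respectively $q^i-1$, is a unit of $\OO$. It follows that the centre of $\Lambda/h\Lambda$ is $Z$, and in the same way that the centre of $\DD(\kappa)$ is $Z/\pi Z=\kappa(X,Y)$.

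For $a,b\in Z$, choose lifts $\tilde a,\tilde b$ in $\Lambda$ and put
$$\{a,b\}=h^{-1}[\tilde a,\tilde b]\pmod{h\Lambda}.$$
This does not depend on the lifts, is alternating, and is an $\OO$-linear derivation in each variable. In the Weyl case,
$$[y^p,x^p]=\sum_{i=1}^p i!\binom pi^2x^{p-i}y^{p-i}\equiv p!\pmod{p^2},$$
so $\{X,Y\}=1$. In the quantum case $YX=q^{\ell^2}XY$, so $\{X,Y\}=-\ell XY$. Note that $\ell\ne p$, because $\kappa^*$ has an element of order $\ell$.

An automorphism $g$ of $\Lambda$ preserves $Z$ and the bracket. Therefore
$$g(\{X,Y\})=\{gX,gY\}=\frac{\partial(gX,gY)}{\partial(X,Y)}\,\{X,Y\}.$$
Modulo $\pi$, this says that $g$ preserves $dX\wedge dY/\{X,Y\}$.
\end{proof}

The next lemma will ensure that our automorphisms preserve $\Lambda$, although they need not preserve $A(\OO)$.

\begin{lemma}\label{tsen}
Let $\varphi:A(\kappa)\to\DD(\kappa)$ be a homomorphism of $\kappa$-algebras with $\varphi(x)\ne0$ and $\varphi(y)\ne0$. Then $\varphi$ is injective.
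\end{lemma}

\begin{proof}
Every nonzero two-sided ideal of $A(\kappa)$ meets $\kappa[X,Y]\setminus\{0\}$, since inverting this set gives a skew field. So if $\varphi$ is not injective, the fraction field $F$ of $\varphi(\kappa[X,Y])$ has transcendence degree $\le1$ over $\kappa$. The subring generated by $F$ and the image of $\varphi$ is a finite-dimensional division algebra over $F$. By Tsen's theorem it is commutative. But $\varphi(x)$ and $\varphi(y)$ do not commute.
\end{proof}

\begin{proposition}\label{red}
Let $G$ be a finite group of $k$-automorphisms of $D$, respectively of $D_q$. There is an algebraically closed field $\kappa$, in which $2|G|$ is invertible, and a faithful action of $G$ on $\kappa(X,Y)$ by $\kappa$-automorphisms which preserves $\omega_a$, respectively $\omega_m$.
\end{proposition}

\begin{proof}
\emph{Choice of $\OO$.} Write each of the elements $g(x)$ and $g(y)$, for $g\in G$, as a fraction $a^{-1}b$ with $a,b\in A(k)$. Let $R\subset k$ be a finitely generated ring in which all the nonzero coefficients of these $a$ and $b$, and also $2|G|$, are units. In the quantum case we require that $q$ and $q-1$ be units as well. Let $k_0$ be the fraction field of $R$. The group $G$ acts faithfully on $\DD(k_0)$.

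In the Weyl case, let $\mathfrak m$ be any maximal ideal of $R$. In the quantum case we use the theorem of Siegel, Mahler and Lang [L]: in a finitely generated domain of characteristic zero, the equation $u+u'=1$ has only finitely many solutions in units. The powers of $q$ are distinct, so there is a prime $\ell>|G|$ such that $q^\ell-1$ is not a unit. We take for $\mathfrak m$ a maximal ideal containing $q^\ell-1$; then $q$ has order $\ell$ modulo $\mathfrak m$.

In both cases $R/\mathfrak m$ is a finite field whose characteristic does not divide $2|G|$. The Noetherian local domain $R_{\mathfrak m}$ is dominated by a discrete valuation ring, which we enlarge to a discrete valuation ring $\OO$ with algebraically closed residue field $\kappa$. We are now in the situation of (\ref{setup}), with $k_0\subset L$, and $N$ is prime to $|G|$.

\smallskip
\emph{The action on $\Lambda$.} Let $g\in G$. By the choice of $R$, the elements $g(x)$ and $g(y)$ are units of $\Lambda$. They define a homomorphism $A(\OO)\to\Lambda$, whose reduction modulo $\pi$ is injective by Lemma \ref{tsen}. This homomorphism therefore preserves the valuation. It extends to an $L$-endomorphism of $\DD(L)$ which preserves the valuation and agrees with $g$ on $\DD(k_0)$. These endomorphisms compose according to the law of $G$, as one checks on $x$ and $y$. So $G$ acts faithfully on $\DD(L)$ and preserves $\Lambda$. By Lemma \ref{centre} it acts on $\kappa(X,Y)$ and preserves the required form.

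\smallskip
\emph{Faithfulness.} We use the fact that $N$ is prime to $|G|$, an idea which appears for Hopf actions in [C-E-W]. Let $g\in G$ have order $n$ and act trivially on $\kappa(X,Y)$. By the Skolem--Noether theorem, $g$ acts on $\DD(\kappa)$ as conjugation by an element $u$, and $z=u^n$ is central. Taking reduced norms gives $z^N=\operatorname{Nrd}(u)^n$. Since $N$ is prime to $n$, we get $z=w^n$ for some central $w$. Then $u/w$ is a root of unity, so it lies in $\kappa$. Hence $g$ acts trivially on $\DD(\kappa)$.

Suppose $g\ne1$, and choose $s\in\DD(L)$ with $t=g(s)-s\ne0$. Multiplying $s$ by a power of $\pi$, we may assume that $t$ is a unit of $\Lambda$. We have $\sum_{i=0}^{n-1}g^i(t)=0$. Reducing modulo $\pi$ gives $n\bar t=0$ in $\DD(\kappa)$, which is impossible.
\end{proof}

It remains to see that all the groups of (\ref{lists}) do occur.

\begin{examples}\label{ex}
a) The group $\SL_2(k)$ acts faithfully on $D$, by linear substitutions in $x$ and $y$. The group $\PGL_2(k)$ acts faithfully too, because $D$ is the skew field of fractions of the ring of differential operators on $k(x)$. A homography $f$ gives the automorphism $x\mapsto f(x)$, $y\mapsto f'(x)^{-1}y$.

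\smallskip
b) Choose a square root of $q$. For $v=(a,b)\in\ZZ^2$, put $e_v=q^{ab/2}x^ay^b\in D_q$. Then $e_ve_w=q^{-\det(v,w)/2}e_{v+w}$. So $\SL_2(\ZZ)$ acts on $D_q$ by $e_v\mapsto e_{Mv}$. It normalizes the torus of automorphisms $t_{\alpha,\beta}:(x,y)\mapsto(\alpha x,\beta y)$. We obtain a faithful action of $(k^*)^2\rtimes\SL_2(\ZZ)$, hence of the groups $M_{n,4}$ and $M_{n,6}$.

\smallskip
c) Put $f(x)=x^m-x^{-m}$. The formulas
$$\sigma(x)=(qx)^{-1},\qquad\sigma(y)=f(x)\,y^{-1}$$
define an automorphism of the skew Laurent polynomial ring $k(x)[y,y^{-1}]$, hence of $D_q$. We have $\sigma^2(x)=x$ and
$$\sigma^2(y)=f\bigl((qx)^{-1}\bigr)\,y\,f(x)^{-1}=f\bigl((qx)^{-1}\bigr)f(qx)^{-1}\,y=-y .$$
For $\alpha\in\mu_{2m}$ we have $f(\alpha^{-1}x)=\alpha^mf(x)$, which gives $\sigma\,t_{\alpha,\beta}\,\sigma^{-1}=t_{\alpha^{-1},\,\alpha^m\beta^{-1}}$. Thus $\sigma$ and the $t_{\alpha,\beta}$ with $(\alpha,\beta)\in\mu_{2m}\times\mu_{2n}$ generate a group isomorphic to $J_{m,n}$.
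\end{examples}

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, let $q\in k^*$ be not a root of unity, and let $G$ be a finite group.

{\rm a)} $G$ embeds in $\Aut_k(D)$ if and only if it embeds in $\SL_2(k)$ or in $\PGL_2(k)$.

{\rm b)} $G$ embeds in $\Aut_k(D_q)$ if and only if it embeds in one of the groups $M_{n,4}$, $M_{n,6}$ or $J_{m,n}$.
\end{theorem}

\begin{proof}
The conditions are necessary by Proposition \ref{red} and Theorem \ref{comm}. They are sufficient by Examples \ref{ex}.
\end{proof}

Automorphisms of an Ore domain extend to its skew field of fractions. So the necessary conditions hold for all algebras birational to these two, and inspection of the lists gives:

\begin{corollary}
Let $G$ be a finite group of automorphisms of a $k$-algebra $B$ which is an Ore domain.

{\rm a)} Suppose that the skew field of fractions of $B$ is $D$. Then $G$ has a normal cyclic subgroup of index at most $60$. If $G$ is abelian, it is cyclic or isomorphic to $(\ZZ/2)^2$. If $G$ is not solvable, it is $\mathfrak A_5$ or the binary icosahedral group.

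{\rm b)} Suppose that the skew field of fractions of $B$ is $D_q$. Then $G$ is an extension of a cyclic group of order $1$, $2$, $3$, $4$ or $6$ by a normal abelian subgroup with at most two generators.\qed
\end{corollary}

\section*{References}

\begin{description}
\item[{[A]}] J. Alev: \emph{Actions de groupes sur $A_1(\mathbf C)$}. Ring theory (Antwerp, 1985), 1--9; Lecture Notes in Math. \textbf{1197}, Springer-Verlag (1986).

\item[{[A-D]}] J. Alev, F. Dumas: \emph{Invariants du corps de Weyl sous l'action de groupes finis}. Comm. Algebra \textbf{25}, 1655--1672 (1997).

\item[{[B-B]}] L. Bayle, A. Beauville: \emph{Birational involutions of $\PP^2$}. Asian J. Math. \textbf{4}, 11--17 (2000).

\item[{[BK-K]}] A. Belov-Kanel, M. Kontsevich: \emph{Automorphisms of the Weyl algebra}. Lett. Math. Phys. \textbf{74}, 181--199 (2005).

\item[{[C-E-W]}] J. Cuadra, P. Etingof, C. Walton: \emph{Semisimple Hopf actions on Weyl algebras}. Adv. Math. \textbf{282}, 47--55 (2015).

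\item[{[D-I]}] I. Dolgachev, V. Iskovskikh: \emph{Finite subgroups of the plane Cremona group}. Algebra, arithmetic, and geometry, vol. I, 443--548; Progr. Math. \textbf{269}, Birkh\"auser (2009).

\item[{[F]}] S. Fryer: \emph{The $q$-division ring and its fixed rings}. J. Algebra \textbf{402}, 358--378 (2014).

\item[{[I]}] V. Iskovskikh: \emph{Minimal models of rational surfaces over arbitrary fields}. Math. USSR Izv. \textbf{14}, 17--39 (1980).

\item[{[L]}] S. Lang: \emph{Integral points on curves}. Publ. Math. IHES \textbf{6}, 27--43 (1960).

\item[{[T]}] Y. Tsuchimoto: \emph{Endomorphisms of Weyl algebra and $p$-curvatures}. Osaka J. Math. \textbf{42}, 435--452 (2005).
\end{description}

\end{document}
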